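\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Wa}{{W_{\mathrm{a}}}}
\newcommand{\Da}{\mathbf{D}_{\Wa}}
\newcommand{\DW}{\mathbf{D}_{W}}
\newcommand{\DQ}{\mathbf{D}_{Q^\vee}}
\newcommand{\Dloc}{\mathbf{D}_{Q^\vee,\mathrm{loc}}}
\newcommand{\Qa}{\cQ_{\Wa}}
\newcommand{\QQ}{\cQ_{Q^\vee}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
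\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\id}{id}

\title[On the centre of the formal affine Demazure algebra]
{On the centre of the formal affine Demazure algebra and the Peterson subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiong, Zainoulline and Zhong proved that, with rational coefficients, the formal Peterson subalgebra and the small torus formal affine Demazure algebra are both obtained from the centre of the latter by extension of scalars. We give a short elementary proof. A terminating geometric series produces one identity in the Demazure algebra of the finite root system, and this identity gives an explicit inverse map.

The same identity proves their theorem on the $0$th Hochschild homology in a few lines. We also recover their presentation in type $\hat A_1$, and we determine when the results remain true for uncompleted coefficient rings.
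\end{abstract}

\maketitle

\section{Introduction}

Peterson \cite{P97} realized the torus-equivariant homology of the affine Grassmannian as the centralizer of the scalars in the affine nil-Hecke algebra. This description was carried over to $K$-theory in \cite{LSS10} and to an arbitrary formal group law in \cite{Z23}. In the last setting the scalars form the formal group algebra $S$ over a ring $R$. The role of the affine nil-Hecke algebra is played by the small torus formal affine Demazure algebra (FADA) $\Da$, which contains the FADA $\DW$ of the finite root system and the formal Peterson subalgebra $\DQ$.

The purpose of these notes is to give a simple proof of the following theorem of Xiong, Zainoulline and Zhong \cite[Theorem~4.4]{XZZ}.

\begin{thm}[cf.\ Theorem~\ref{thm:centre}]\label{A}
Let $\bbQ\subseteq R$, and let $Z(\Da)$ be the centre of $\Da$. Then multiplication gives ring isomorphisms
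\[
S\otimes_{S^W}Z(\Da)\cong\DQ,\qquad \DW\otimes_{S^W}Z(\Da)\cong\Da .
\]
\end{thm}

The proof in \cite{XZZ} rests on the Borel isomorphism of \cite{CZZ1}, on the push-pull operators of \cite{CZZ2}, and on the centralizer theorem of \cite{Z23}, which in turn uses the small torus GKM description. Surjectivity and injectivity are treated separately for each map, the latter by means of parabolic Borel isomorphisms.

We use none of these results. Let $e$ be the symmetrizing idempotent of the Weyl group $W$. Since long products of divided differences vanish, a geometric series gives
\[
1=\sum\nolimits_j a_j\,e\,b_j,\qquad a_j\in S,\ b_j\in\DW .
\]
Multiplying an element of $\Da$ by this expression on both sides inverts the second map of Theorem~\ref{A}. The first map is a retract of the second. The centralizer theorem comes out along the way.

For completeness we include a direct computation of the rank one presentation \cite[Theorem~5.6]{XZZ}. The notation is explained in Section~\ref{sec:A1}.

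\begin{thm}[cf.\ Theorem~\ref{thm:A1}]\label{B}
In type $\hat A_1$, the localized Peterson subalgebra is
$S[\ft^{\pm1}][\fs]/(\fs^2-x_{-1}\fs\ft-\mu\ft)$.
\end{thm}

The remaining result \cite[Theorem~6.3]{XZZ} concerns the $S$-linear duals. It was proved there using a filtration, GKM-type conditions and the affine Bruhat order. Here it follows at once from the identity above.

\begin{thm}[cf.\ Theorem~\ref{thm:dual}]\label{C}
Let $\bbQ\subseteq R$. Then restriction of functionals induces an isomorphism $\HH_0(\Da^*)\cong\DQ^*$.
\end{thm}

Several ingredients come from earlier work. The existence of such an identity is not new: a version of it is deduced from the Borel isomorphism in \cite[Lemma~4.2]{XZZ} and used there for surjectivity. Our central elements are those of \cite[Lemma~4.3]{XZZ}. For ordinary cohomology the identity expresses the Morita equivalence between the nil-Hecke algebra and $S^W$, which is exploited by Ginzburg \cite{G} and Lonergan \cite[Lemma~2.1]{L}. That equivalence is usually derived from the freeness of $S$ over $S^W$ and the equality $\DW=\End_{S^W}(S)$, and we need neither fact. Comparing the centre with the corner $e\Da e$ is the idea of the Satake isomorphism, as in \cite[Theorem~3.1]{EG}. The nilpotence of divided differences goes back to \cite{BGG,D}. What we add is the derivation of the identity from this nilpotence alone, together with the formulas \eqref{eq:psi} and \eqref{eq:expand}. Apart from the definitions, the proofs of Theorems~\ref{A} and~\ref{C} use only the logarithm of a formal group law and the linear independence of field automorphisms.

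\medskip

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:id} establishes the identity. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~\ref{sec:centre}, \ref{sec:A1} and~\ref{sec:dual}. The appendix, on which nothing else depends, treats the uncompleted version of $S$ that \cite{XZZ,Z23} adopt for the law $x+y-\be xy$. Theorems~\ref{A} and~\ref{C} can fail for that version, and we show exactly when they hold.

\section{The FADA and the formal Peterson subalgebra}\label{sec:def}

In this section we set up the objects of \cite{XZZ,Z23} and record what follows directly from their definitions.

Fix a finite irreducible root system $\Phi$ with simple roots $\al_1,\dots,\al_n$, highest root $\theta$ and Weyl group $W$. Let $\Lambda$ be a lattice between the root lattice $Q$ and the weight lattice $P$; in \cite{XZZ} one has $\Lambda=Q$. Let $F$ be a formal group law over a commutative ring $R\supseteq\bbQ$. The formal group algebra $S=R[[\Lambda]]_F$ of \cite{CPZ} contains elements $x_\la$, $\la\in\Lambda$, with $x_0=0$ and $x_{\la+\nu}=F(x_\la,x_\nu)$. It is the power series ring over $R$ in the $x_\la$ for $\la$ in a basis of $\Lambda$, and $W$ acts on it by $w(x_\la)=x_{w(\la)}$.

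Put $y_\la=\log_F(x_\la)$. This is a unit multiple of $x_\la$, and it is additive and $W$-equivariant in $\la$. So it makes sense for $\la\in\bbQ\otimes\Lambda$, and every basis of $\bbQ\otimes\Lambda$ gives a system of variables $y_\la$ for $S$. In particular, $y_\la$ and $x_\la$ are not zero divisors if $\la\ne0$. In suitable variables a reflection $s_\al$ negates $y_\al$ and fixes the others, so
\begin{equation}\label{eq:div}
a-s_\al(a)\in x_\al S\qquad (a\in S,\ \al\in\Phi).
\end{equation}

The affine Weyl group $\Wa=Q^\vee\rtimes W$ acts on $\cQ=S[\frac1{x_\al}\mid\al\in\Phi]$, with the translations $t_\la$ acting trivially. Let $\Qa=\bigoplus_{u\in\Wa}\cQ\,\eta_u$ be the twisted group algebra, in which $\eta_uc=u(c)\eta_u$ and $\eta_u\eta_v=\eta_{uv}$. The $\eta_w$, $w\in W$, span a subring $\cQ_W$, and the $\eta_{t_\la}$ span a commutative subring $\QQ$. Write $s_i=s_{\al_i}$, $s_0=t_{\theta^\vee}s_\theta$ and
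\[
X_i=\tfrac1{x_{\al_i}}(1-\eta_{s_i})\quad(1\le i\le n),\qquad
X_0=\tfrac1{x_{-\theta}}(1-\eta_{s_0}).
\]
The ring $\DW$ is generated by $S$ and $X_1,\dots,X_n$, and the ring $\Da$ by $\DW$ and $X_0$. The formal Peterson subalgebra is $\DQ=\psi(\Da)$, where
\[
\psi\colon\Qa\to\QQ,\qquad c\,\eta_{t_\la w}\mapsto c\,\eta_{t_\la}\qquad(c\in\cQ,\ w\in W).
\]
We do not assume that $\DQ$ is a ring or that it lies in $\Da$. Since $\eta_{s_i}=1-x_{\al_i}X_i$ for $i\geq 1$, the ring $\DW$ contains all $\eta_w$, $w\in W$, and hence the element
\[
e=\frac1{|W|}\sum_{w\in W}\eta_w .
\]

\begin{lemma}\label{lem:psi}
Let $z\in\Qa$, $\xi\in\QQ$ and $d\in\DW$.
\begin{itemize}
\item[(i)] We have $\psi(\xi z)=\xi\psi(z)$ and $ze=\psi(z)e$.
\item[(ii)] The element $\psi(ez)$ is central in $\Qa$.
\item[(iii)] We have $\psi(d)\in S$ and $\psi(ed)\in S^W$.
\item[(iv)] The centralizer of $S$ in $\Qa$ is $\QQ$.
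\end{itemize}
\end{lemma}

\begin{proof}
Write $z=\sum_{w\in W}\xi_w\eta_w$ with $\xi_w\in\QQ$, so that $\psi(z)=\sum_w\xi_w$.

(i) This is clear, as $\eta_we=e$.

(ii) We have $\psi(ez)=\frac1{|W|}\sum_w\eta_w\psi(z)\eta_w^{-1}$. This element commutes with every $\eta_w$, $w\in W$, and it lies in the commutative ring $\QQ$.

(iii) For the natural action of $\cQ_W$ on $\cQ$ we have $\psi(d)=d\cdot1$ and $\psi(ed)=e\cdot\psi(d)$. By \eqref{eq:div} the generators of $\DW$ preserve $S$.

(iv) If $z$ commutes with $y_\la$, then $\xi_w\,y_{w(\la)-\la}=0$ for all $w$. For $w\ne1$, choosing $\la$ with $w(\la)\ne\la$ gives $\xi_w=0$. The other inclusion is clear.
\end{proof}

\section{An identity in the finite FADA}\label{sec:id}

In this section we decompose the unit of $\DW$ using the classical divided differences
\[
\partial_i=\tfrac1{y_{\al_i}}(1-\eta_{s_i}),\qquad 1\le i\le n .
\]
They are unit multiples of the $X_i$, so they belong to $\DW$. The next lemma is well known, with the sharp bound $|\Phi^+|+1$ \cite{BGG,D}. A crude bound is enough for us, and it needs no braid relations.

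\begin{lemma}\label{lem:nil}
Every product of $N=n|W|$ of the elements $\partial_i$ is zero.
\end{lemma}

\begin{proof}
The $\partial_i$ act on the polynomial ring $A=\bbQ[y_{\al_1},\dots,y_{\al_n}]$ by $A^W$-linear operators of degree $-1$. Each variable $y$ is a root of the monic polynomial $\prod_w(T-w(y))\in A^W[T]$, so $A$ is spanned over $A^W$ by monomials of degree less than $N$. Hence a product of $N$ factors annihilates $A$. It has the form $\sum_wc_w\eta_w$ with $c_w\in A[\frac1{y_\al}\mid\al\in\Phi]$. All $c_w$ vanish, because distinct automorphisms of the fraction field of $A$ are linearly independent.
\end{proof}

\begin{prop}\label{prop:one}
There are finitely many $a_j\in S$ and $b_j\in\DW$ such that
\begin{equation}\label{eq:one}
1=\sum\nolimits_ja_j\,e\,b_j .
\end{equation}
\end{prop}

\begin{proof}
Since $1-\eta_{ws_i}=(1-\eta_w)+\eta_wy_{\al_i}\partial_i$, induction on the length shows that every $1-\eta_w$ lies in $\sum_i\DW\partial_i$. Averaging over $W$, we get $1-e=\sum_iu_i\partial_i$ for some $u_i\in\DW$. Consider the additive operator $L(d)=\sum_iu_i\,d\,\partial_i$ on $\DW$. Then $e=1-L(1)$, and $L^N=0$ by Lemma~\ref{lem:nil}. Therefore
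\[
1=e+L(e)+\dots+L^{N-1}(e)\in\DW\,e\,\DW .
\]
Finally, $\DW\,e=Se$ by Lemma~\ref{lem:psi}(i) and (iii).
\end{proof}

We fix such $a_j$ and $b_j$ from now on. As a first consequence we recover the centralizer description of \cite[Lemma~5.1, Theorem~5.7]{Z23}.

\begin{corollary}\label{cor:psi}
For every $z\in\Da$ we have
\begin{equation}\label{eq:psi}
\psi(z)=\sum\nolimits_ja_j\,z\,e\,b_j .
\end{equation}
Hence $\DQ=\Da\cap\QQ$ is the centralizer of $S$ in $\Da$, and
\[
\psi(e\Da)\subseteq Z(\Da)\subseteq\DQ .
\]
\end{corollary}

\begin{proof}
We have $ze=\psi(z)e$, and $\psi(z)$ commutes with $a_j$. So the sum equals $\psi(z)\sum_ja_jeb_j=\psi(z)$. In particular, the projection $\psi$ preserves $\Da$. The rest follows from Lemma~\ref{lem:psi}(ii) and (iv).
\end{proof}

\begin{example}
In rank one, \eqref{eq:one} can be taken to be $1=e+\frac12y_{\al_1}e\,\partial_1$. Then \eqref{eq:psi} reads $\psi(z)=ze+\frac12y_{\al_1}ze\,\partial_1$.
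\end{example}

\section{The two isomorphisms}\label{sec:centre}

We now prove the main theorem. As $\Wa$ fixes $S^W$, we have $S^W\subseteq Z(\Da)$. So multiplication defines ring homomorphisms
\[
\Theta\colon S\otimes_{S^W}Z(\Da)\to\DQ,\qquad
\Xi\colon\DW\otimes_{S^W}Z(\Da)\to\Da .
\]

\begin{theorem}\label{thm:centre}
Both $\Theta$ and $\Xi$ are bijective.
\end{theorem}

\begin{proof}
For $z\in\Da$ put $z_{jk}=\psi(e\,b_j\,z\,a_k)$. This element lies in $Z(\Da)$ by Corollary~\ref{cor:psi}. Multiplying $z$ on both sides by \eqref{eq:one} and using Lemma~\ref{lem:psi}(i), we get
\begin{equation}\label{eq:expand}
z=\sum_{j,k}a_j\,(eb_jza_k)\,e\,b_k=\sum_{j,k}a_j\,z_{jk}\,e\,b_k=\sum_{j,k}(a_jeb_k)\,z_{jk}.
\end{equation}
So the additive map $\Xi'(z)=\sum_{j,k}a_jeb_k\otimes z_{jk}$ satisfies $\Xi\,\Xi'=\id$.

Now let $d\in\DW$ and $c\in Z(\Da)$. By Lemma~\ref{lem:psi}(i) and (iii) we have $(dc)_{jk}=d_{jk}\,c$ with $d_{jk}\in S^W$. Moving $d_{jk}$ across the tensor sign and applying \eqref{eq:expand} to $d$, we obtain
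\[
\Xi'(dc)=\sum_{j,k}(a_jeb_k)\,d_{jk}\otimes c=d\otimes c .
\]
Thus $\Xi'$ is inverse to $\Xi$.

The map $\Theta$ is surjective, because the products $dc$ span $\Da$ and $\psi(dc)=\psi(d)c$ with $\psi(d)\in S$. It is injective, because it is the composite of $\Xi$ with the map $S\otimes_{S^W}Z(\Da)\to\DW\otimes_{S^W}Z(\Da)$, which has the left inverse $\psi\otimes\id$.
\end{proof}

\section{The rank one case}\label{sec:A1}

This section is a computation in type $\hat A_1$, independent of Sections~\ref{sec:id} and~\ref{sec:centre}. It is valid without the assumption $\bbQ\subseteq R$, as long as $x_\al$ is not a zero divisor, and also for the uncompleted ring of the appendix.

Let $\Lambda=\bbZ\al$, where $\al$ is the positive root. Write $x_{\pm1}=x_{\pm\al}$, $\eta=\eta_{s_\al}$ and $\tau=\eta_{t_{\al^\vee}}$. Put
\[
\mu=-\tfrac{x_{-1}}{x_1}\in S^\times,\qquad \kappa=\tfrac1{x_1}+\tfrac1{x_{-1}}\in S,\qquad Y_i=\kappa-X_i .
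\]
Following \cite{XZZ}, let $\fs=\psi(Y_0)$ and $\ft=\psi(Y_1Y_0)$, and let $\Dloc$ be obtained from $\DQ$ by inverting all $\psi((Y_1Y_0)^i)$, $i\ge1$. For $\xi\in\QQ$ write $\bar\xi=\eta\xi\eta$. From $Y_0=\frac1{x_1}+\frac{\tau}{x_{-1}}\eta$ and $Y_1=(1+\eta)\frac1{x_{-1}}$ we find
\[
\tau=x_{-1}\fs+\mu=1+x_{-1}(\fs-\kappa),\qquad \bar\fs=\tau^{-1}\fs,\qquad
\ft=\tfrac{\fs}{x_{-1}}+\tfrac{\bar\fs}{x_1}=\tau^{-1}\fs^2 .
\]
Since $z(1+\eta)=\psi(z)(1+\eta)$ for all $z$, we have $Y_1Y_0Y_1=\ft Y_1$, and so $\psi((Y_1Y_0)^i)=\ft^i$.

\begin{theorem}\label{thm:A1}
The commutative $S$-algebra $\DQ$ is generated by $\fs$ and $\ft$ subject to the single relation $\fs^2=x_{-1}\fs\ft+\mu\ft$. Consequently,
\[
\Dloc\cong S[\ft^{\pm1}][\fs]/(\fs^2-x_{-1}\fs\ft-\mu\ft).
\]
\end{theorem}

\begin{proof}
Let $B=S[\fs,\tau^{-1}]\subseteq\QQ$. The elements $\fs=\kappa-X_0\eta+\mu^{-1}X_1$ and $\tau^{-1}=\eta\,\eta_{s_0}$ lie in $\Da$, so $B=\psi(B)\subseteq\DQ$. The involution $\xi\mapsto\bar\xi$ preserves $B$, and it is trivial modulo $x_1B$ because $\tau\equiv1$. Hence, if $\xi=\psi(z)$ lies in $B$, then so do
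\[
\psi(X_1z)=(\xi-\bar\xi)/x_1\quad\text{and}\quad\psi(X_0z)=(\xi-\tau\bar\xi)/x_{-1}.
\]
By induction on words in the generators of $\Da$, we get $\DQ=B$.

Since $\QQ=\cQ[\tau^{\pm1}]$, the ring $B$ is the polynomial ring $S[\fs]$ with $\tau=x_{-1}\fs+\mu$ inverted. In the abstract ring $S[\fs,\ft]/(\fs^2-\tau\ft)$ the element $\tau$ is already invertible, since modulo $\tau$ the unit $\mu^2$ equals $x_{-1}^2\fs^2=0$. Eliminating $\ft=\tau^{-1}\fs^2$ identifies this ring with $B$.
\end{proof}

\section{The dual and the Hochschild homology}\label{sec:dual}

We return to an arbitrary root system and to $\bbQ\subseteq R$. Let $\Da^*$ and $\DQ^*$ be the duals of the left $S$-modules $\Da$ and $\DQ$. The ring $S$ acts on $\Da^*$ in two ways:
\[
(a\bullet f)(z)=f(za),\qquad (a\odot f)(z)=f(az)=af(z).
\]
The $0$th Hochschild homology $\HH_0(\Da^*)$ is the quotient of $\Da^*$ by the span of all $a\bullet f-a\odot f$. As in \cite{XZZ}, the products on $\HH_0(\Da^*)$ and on $\DQ^*$ come from multiplying the values $f(\eta_u)$ pointwise. The coproducts and counits come from dualizing the multiplication and the unit.

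\begin{theorem}\label{thm:dual}
Restriction to $\DQ$ induces a Hopf algebra isomorphism $\HH_0(\Da^*)\to\DQ^*$.
\end{theorem}

\begin{proof}
Restriction kills $a\bullet f-a\odot f$, because $\DQ$ commutes with $S$. It is surjective, because $g\in\DQ^*$ is the restriction of $g\circ\psi$. Suppose that $f\in\Da^*$ vanishes on $\DQ$, and define $f_j\in\Da^*$ by $f_j(z)=f(zeb_j)$. By \eqref{eq:one} and \eqref{eq:psi},
\[
\sum_j(a_j\bullet f_j-a_j\odot f_j)(z)
=f\Big(\sum_jza_jeb_j-\sum_ja_jzeb_j\Big)=f(z-\psi(z))=f(z).
\]
So $f$ is zero in $\HH_0(\Da^*)$, and the map is bijective. It respects pointwise products. It also respects coproducts and counits, since $\DQ$ is a subring of $\Da$, and therefore it respects antipodes.
\end{proof}

\begin{remark}
In \cite{XZZ} the assumption $\bbQ\subseteq R$ is made when $\DQ$ is introduced. It cannot simply be dropped from Theorem~\ref{thm:dual}. Take the additive law over $R=\bbZ$ in the setting of Section~\ref{sec:A1}. Setting $\tau=1$ maps $\Da$ onto $\DW=S\oplus SX_1$. Let $f(z)$ be the coefficient of $X_1$ in the image of $z$. Then $f$ vanishes on $\DQ$ and $f(X_1)=1$. On the other hand,
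\[
X_1a-aX_1=\tfrac{a-s_\al(a)}{x_1}\,\eta\in2\DW\qquad(a\in S),
\]
so every $a\bullet g-a\odot g$ takes a value in $2S$ at $X_1$. Hence $f$ is nonzero in $\HH_0(\Da^*)$.
\end{remark}

\appendix
\section{Uncompleted coefficient rings}

Let $F=x+y-\be xy$ with $\be\in R\supseteq\bbQ$. Here we replace $S$ by its subring $R[\Lambda]_F$ generated by the $x_\la$. This is the polynomial ring in the $x_\la$, for $\la$ in a basis of $\Lambda$, with the elements $1-\be x_\la$ inverted. Since $x_\la-x_\nu=(1-\be x_\nu)x_{\la-\nu}$, both \eqref{eq:div} and Lemma~\ref{lem:psi} still hold (use $x_\la$ in place of $y_\la$ in part (iv)). So the proofs of Corollary~\ref{cor:psi} and Theorems~\ref{thm:centre} and~\ref{thm:dual} apply as soon as $1\in\DW e\DW$.

We will use that $\DW$ is a finitely generated left $S$-module. By base change it suffices to check this for the polynomial ring $R=\bbQ[\be]$. In that case the domain $S$ is finite over the noetherian ring $S^W$, and $\DW$ embeds in $\End_{S^W}(S)$ by the independence of automorphisms.

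The argument for $\Lambda=P$ below is modelled on Kempf's descent lemma \cite[Th\'eor\`eme~2.3]{DN}.

\begin{prop}
Let $S=R[\Lambda]_F$. If $\be$ is nilpotent (for instance $\be=0$) or $\Lambda=P$, then Theorems~\ref{thm:centre} and~\ref{thm:dual} hold. Otherwise both fail.
\end{prop}

\begin{proof}
If $\be$ is nilpotent, then $\log_F$ and its inverse are polynomials, and Section~\ref{sec:id} applies unchanged.

Let $\Lambda=P$. We show that $M=\DW/\DW e\DW$ is zero. It is enough to do so for $R=\bbQ[\be]$, and hence for $R=\bbC[\be]$. If $M\ne0$, Nakayama's lemma gives a maximal ideal $\fm\subset S$ with $M/\fm M\ne0$. For some $v\in\bbC\otimes Q^\vee$, reduction modulo $\fm$ is given by
\[
x_\la\mapsto\langle\la,v\rangle\ \text{ if }\be\in\fm,\qquad
1-\be x_\la\mapsto\exp(2\pi i\langle\la,v\rangle)\ \text{ if }\be\notin\fm .
\]
In the first case the stabilizer $W_\fm$ is the stabilizer of $v$ in $W$. In the second case it is the image of the stabilizer of $v$ in $\Wa$, because $P$ is dual to $Q^\vee$. In a finite or affine real reflection group, the stabilizer of a point is generated by the reflections it contains \cite[Ch.~V, \S3.3]{B}. Applying this to the real part and then to the imaginary part of $v$, we see that $W_\fm$ is generated by reflections $s_\al$ with $x_\al\in\fm$. These act trivially on $M/\fm M$, since $1-\eta_{s_\al}\in x_\al\DW$. So the quotient $\bigoplus_{\fm'\in W\fm}M/\fm'M$ of $M$ has a nonzero $W$-invariant vector. This contradicts $eM=0$.

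Finally, suppose that $\be$ is not nilpotent and $\Lambda\ne P$. Then $\Hom(\Lambda,\bbZ)\rtimes W$ is strictly larger than $\Wa$, so it has a nontrivial element preserving the fundamental alcove. This element fixes the barycentre $v$ of the alcove, so its linear part $w$ is not $1$. The character $\chi(\la)=\exp(2\pi i\langle\la,v\rangle)$ of $\Lambda$ has finite order, is fixed by $w$, and is nontrivial on every root. Map $R$ to an algebraically closed field $k$ in which $\be\ne0$, and view $\chi$ as $k$-valued. Then $x_\la\mapsto(1-\chi(\la))/\be$ defines a $w$-invariant homomorphism $\phi\colon\cQ\to k$.

The induced map $\QQ\to k[Q^\vee]$ sends both $S$ and $Z(\Da)$ into the $w$-invariants. Hence $\eta_{t_\la}\in\DQ$ is not in the image of $\Theta$ when $w(\la)\ne\la$.

For the dual, note that killing the translations maps $\Da$ onto $\DW$. Let $f(z)$ be the coefficient of $\eta_w$ in the image of $z$, multiplied by a fixed power of $\prod_{\al\in\Phi}x_\al$ that clears all denominators in $\DW$. Then $f\in\Da^*$ vanishes on $\Da\cap\QQ$, and $\phi(f(\eta_w))\ne0$. But the map $g\mapsto\phi(g(\eta_w))$ factors through $\HH_0(\Da^*)$, because $\phi(w(a))=\phi(a)$ for $a\in S$. So $f$ is nonzero in $\HH_0(\Da^*)$.
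\end{proof}

\end{document}
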